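\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak S_n}
\newcommand{\bn}{\mathfrak B_n}
\newcommand{\mfs}[1]{\mathfrak S_{#1}}
\newcommand{\mfb}[1]{\mathfrak B_{#1}}
\newcommand{\A}{\mathsf A}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\hb}{H_n^{\BC}(q,Q)}
\newcommand{\nqq}{\mathbb N[q,Q]}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\grk}{\mathrm{grk}\,}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wT}{\widetilde T}
\newcommand{\wC}{\widetilde C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ba}{\mathbf a}
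\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Positivity of hyperoctahedral Hecke algebra characters]
{Hyperoctahedral Hecke algebra characters and a type-BC analog of
Kazhdan--Lusztig positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible character of the two-parameter Hecke algebra
$\hb$ of the hyperoctahedral group takes a value in $\nqq$ at every product of
parabolic symmetrizers. This extends type-$\A$ theorems of Greene and Haiman to
all type-$\BC$ star networks. The Kazhdan--Lusztig bases of type $\BC$ have
negative character values, so we use a different basis. It contains the
type-$\A$ Kazhdan--Lusztig basis, and its structure constants lie in $\nqq$. We
show that all of its left cell modules are irreducible. Thus every irreducible
representation of $\hb$ has a model in which the whole basis acts by matrices
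over $\nqq$. The corresponding positivity statement in type $\mathsf D$ is false.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(W,S)$ be a finite Coxeter system, and let $H$ be its Hecke algebra, with
natural basis $\{T_w \,|\, w\in W\}$. Each subset $J\subseteq S$ defines a
parabolic subgroup $W_J$ and a \emph{symmetrizer} $C_J=\sum_{w\in W_J}T_w$. The
products
\begin{equation}\label{eq:product}
 C_{J_1}C_{J_2}\cdots C_{J_r}
\end{equation}
span $H$. In types $\A$ and $\BC$ they are the algebraic counterparts of star
networks \cite{CS}, \cite[\S5]{Sk}. A trace can have a subtraction-free formula
at these elements only if its values have nonnegative coefficients. The trace
evaluation problem \cite[Problem\,1.1]{Sk} therefore leads to the following one.

\begin{prob}\label{p:main}
Decide whether every irreducible character of $H$ has nonnegative coefficients
at every product \eqref{eq:product}. If so, find a basis of $H$ which explains
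this.
\end{prob}

In type $\A$, where $W$ is the symmetric group $\sn$, Greene \cite{Greene} proved
nonnegativity at $q=1$, and Haiman \cite[Lem.\,1.1]{Haiman} solved
Problem~\ref{p:main} with the Kazhdan--Lusztig basis \cite{KL}. His solution uses
three properties of that basis: it contains the elements $C_J$, its structure
constants are nonnegative, and its left cell modules are irreducible. The result
underlies the Schur positivity of Jacobi--Trudi immanants \cite{Haiman}, and
gives one proof of the Schur positivity of chromatic quasisymmetric functions of
indifference graphs. (See \cite[\S12]{Sk}.)

In type $\BC$, where $W$ is the hyperoctahedral group $\bn$, the Hecke algebra
$\hb$ has a parameter $q$ for the generators $s_1,\dotsc,s_{n-1}$ and a parameter
$Q$ for the sign change $t$. Here Haiman's argument breaks down. For $Q=q$ the
Kazhdan--Lusztig basis has nonnegative structure constants, but reducible cell
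modules. For $Q$ a large power of $q$ the cell modules are irreducible
\cite{BI}, but positivity is lost. Writing $C_s=1+T_s$, the basis elements
indexed by $ts_1t$ in these two cases are
\begin{equation}\label{eq:bad}
 C_tC_{s_1}C_t-qC_t,\qquad C_tC_{s_1}C_t-(q+Q)C_t.
\end{equation}
(See \cite[Ch.\,7]{Lusztig}.) The character $T_t\mapsto Q$, $T_{s_i}\mapsto-1$ is
negative at both. The geometry of Lusztig and Hessenberg varieties does produce
nonnegative traces when $Q=q$, but these are Fourier transforms of the
irreducible characters \cite{BHL}. For the irreducible characters themselves,
Skandera \cite{Sk} found combinatorial formulas at $q=Q=1$ for the networks
indexed by elements avoiding $3412$ and $4231$, and asked for $q$-analogs.

We solve Problem~\ref{p:main} in type $\BC$, for all networks and for independent
parameters. Our main result is the following.

\begin{thm}\label{t:intro}
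The algebra $\hb$ has a basis $\{D_w\,|\,w\in\bn\}$ with the following
properties.
\begin{enumerate}
\item The structure constants of the basis lie in $\nqq$, as do the coefficients
of each $D_w$ in the natural basis.
\item The basis contains all symmetrizers $C_J$, and the Kazhdan--Lusztig basis
of the Hecke algebra of $\sn$.
\item Every left cell module is irreducible, and the two-sided cells correspond
bijectively to the bipartitions of $n$.
\item Every irreducible character satisfies $\chi^{\lambda,\mu}_{q,Q}(D_w)\in\nqq$
for all $w\in\bn$.
\end{enumerate}
In particular, $\chi^{\lambda,\mu}_{q,Q}(C_{J_1}\cdots C_{J_r})\in\nqq$ for all
$J_1,\dotsc,J_r\subseteq S$.
\end{thm}

The point of the theorem is (3) and (4). Categorifications of Hecke algebras with
unequal parameters, which give statements like (1), were constructed in special
characteristic by Antor and Elias \cite{AE}. We need a concrete model, and use
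Soergel bimodules equipped with anticommuting operators. Related odd variables
appear in \cite{NV}. Our analysis of the model adapts arguments of Soergel
\cite{Soergel}, Libedinsky \cite{Lib}, and Abe \cite{Abe}. We then reverse the
order of Haiman's reasoning. We first show that the irreducible characters are
nonnegative at $D_w$ when $q=Q=1$. This forces the cell modules to be
irreducible, and irreducibility in turn gives nonnegativity coefficient by
coefficient.

Two goals remain out of reach. We do not settle Haiman's conjecture on monomial
traces \cite[Conj.\,2.1]{Haiman}, and we do not give the explicit coloring
statistic requested in \cite[Problem\,11.5]{Sk}, although our results show that
one exists.

In Section~\ref{s:prelim} we fix notation and show that parabolic invariants
distinguish the irreducible $\bn$-modules. In Section~\ref{s:bimod} we construct
the basis and prove (1) and (2). In Section~\ref{s:group} we evaluate group
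characters at it, and in Section~\ref{s:cells} we prove (3) and (4).
Section~\ref{s:symm} gives consequences for type-$\BC$ symmetric functions.
Section~\ref{s:open} contains a counterexample in type $\mathsf D$ and open
problems.

\section{The hyperoctahedral group and its Hecke algebra}\label{s:prelim}

\subsection{Signed permutations and the Bruhat order}
Write $[n]=\{1,\dotsc,n\}$. We view $\bn$ as the group of permutations $w$ of
$\{\pm1,\dotsc,\pm n\}$ with $w(-i)=-w(i)$, composed as functions. Let $t_j$
exchange $j$ and $-j$. The Coxeter generators are $S=\{t,s_1,\dotsc,s_{n-1}\}$,
where $t=t_1$ and the $s_i$ are the adjacent transpositions of
$\sn\subset\bn$. An element $w$ is determined by the permutation
$\varphi(w):i\mapsto|w(i)|$ of $[n]$ and the set
\[
 \Neg(w)=\{\,|w(i)|\;:\;i\in[n],\ w(i)<0\}.
\]
We use the following standard facts about the Bruhat order \cite[Ch.\,2, 8]{BB}.
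\begin{enumerate}
\item[(B1)] $\Neg(ws_i)=\Neg(w)$. If $w<wt$ then
$\Neg(wt)=\Neg(w)\sqcup\{\varphi(w)(1)\}$.
\item[(B2)] If $j\in\Neg(w)$ then $t_jw<w$, $\varphi(t_jw)=\varphi(w)$, and
$\Neg(t_jw)=\Neg(w)\ssm\{j\}$.
\item[(B3)] If $s\in S$ and $w<ws$, then the interval $[e,ws]$ is stable under
right multiplication by $s$.
\end{enumerate}
An \emph{order ideal} will always be a downward closed subset of $\bn$ in the
Bruhat order.

\subsection{The Hecke algebra and its characters}
Put $q_t=Q$ and $q_{s_i}=q$. The algebra $\hb$ is the free
$\mathbb Z[q^{\pm1},Q^{\pm1}]$-module on $\{T_w\,|\,w\in\bn\}$, with
$T_wT_s=T_{ws}$ for $w<ws$ and $(T_s-q_s)(T_s+1)=0$. For a word
$\ba=a_1\cdots a_r$ in $S$, write
\[
 C_\ba=C_{a_1}\cdots C_{a_r},\qquad q_\ba=q_{a_1}\cdots q_{a_r}.
\]
Let $q_w=q_\bw$ for any reduced word $\bw$ for $w$. The bar involution inverts
$q$, $Q$, and each $T_s$. It satisfies $\overline{C_\ba}=q_\ba^{-1}C_\ba$. The
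elements $\wT_w=q_w\overline{T_w}$ form a basis, unitriangularly related to the
natural one. Since $C_s=q_s+\wT_s$ and $\wT_sC_s=C_s$, we have
\begin{equation}\label{eq:rec}
 \wT_wC_s=\wT_{ws}C_s=q_s\wT_w+\wT_{ws}\qquad\text{for }w<ws.
\end{equation}

The irreducible $\mathbb Q[\bn]$-modules $V^{\lambda,\mu}$ are indexed by
bipartitions $(\lambda,\mu)\vdash n$, and are absolutely irreducible. They are
induced from $\mfb{|\lambda|}\times\mfb{|\mu|}$, and their characters are
\begin{equation}\label{eq:induced}
 \chi^{\lambda,\mu}(w)=\sum_U(-1)^{|\Neg(w)\cap U|}\,
 \chi^\lambda\big(\varphi(w)|_{[n]\ssm U}\big)\,\chi^\mu\big(\varphi(w)|_U\big),
\end{equation}
where $U$ runs over the $|\mu|$-element subsets of $[n]$ stable under
$\varphi(w)$. Over $\mathbb Q(q,Q)$ the Hecke algebra is split semisimple. Its
irreducible characters $\chi^{\lambda,\mu}_{q,Q}$ map $\hb$ to
$\mathbb Z[q^{\pm1},Q^{\pm1}]$ and specialize to $\chi^{\lambda,\mu}$ at $q=Q=1$.
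(See \cite{GP}.) For $Q=q$ they are denoted $(\chi\chi)^{\lambda,\mu}_q$ in
\cite{Sk}.

\subsection{Parabolic invariants}
Write $(\lambda,\mu)\trianglelefteq(\lambda',\mu')$ if each partial sum of the
sequence $(\lambda_1,\mu_1,\lambda_2,\mu_2,\dotsc)$ is at most the corresponding
partial sum of $(\lambda'_1,\mu'_1,\lambda'_2,\mu'_2,\dotsc)$. This is the closure
order on orbits in the enhanced and exotic nilpotent cones \cite{AH}. Let
$\mathcal F(\lambda,\mu)$ be the set of all $J\subseteq S$ such that $W_J$ fixes a
nonzero vector of $V^{\lambda,\mu}$.

\begin{lem}\label{l:separate}
If $\mathcal F(\lambda,\mu)\subseteq\mathcal F(\lambda',\mu')$, then
$(\lambda,\mu)\trianglelefteq(\lambda',\mu')$. In particular,
$\mathcal F(\lambda,\mu)$ determines $(\lambda,\mu)$.
\end{lem}

\begin{proof}
Each weak composition $\nu=(\nu_0,\nu_1,\nu_2,\dotsc)$ of $n$ defines a parabolic
subgroup $\mfb{\nu_0}\times\mfs{\nu_1}\times\mfs{\nu_2}\times\cdots$. The
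permutation character on its cosets has Frobenius characteristic
$h_{\nu_0}(x)\prod_{i\ge1}h_{\nu_i}(x,y)$, while $\chi^{\lambda,\mu}$ has
characteristic $s_\lambda(x)s_\mu(y)$ \cite[Ch.\,I, App.\,B]{Mac}. By the Pieri
rule, the subgroup fixes a nonzero vector of $V^{\lambda,\mu}$ exactly when some
semistandard bitableau of shape $(\lambda,\mu)$ has $\nu_i$ entries equal to $i$
for all $i\ge0$, and has no $0$ in its second component.

In such a bitableau the entries $0,\dotsc,j$ lie in the first $j+1$ rows of
$\lambda$ and the first $j$ rows of $\mu$. So
\[
 \nu_0+\cdots+\nu_j\le\lambda_1+\mu_1+\cdots+\lambda_j+\mu_j+\lambda_{j+1}.
\]
Equality holds if we fill row $i$ of $\lambda$ with $i-1$ and row $i$ of $\mu$
with $i$. Under the extra condition $\nu_0=0$, the same reasoning gives the
maximum $\lambda_1+\mu_1+\cdots+\lambda_j+\mu_j$, attained by filling both rows
$i$ with $i$. These maxima are all of the partial sums, and they can only
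increase when $\mathcal F(\lambda,\mu)$ is enlarged.
\end{proof}

\section{Bimodules}\label{s:bimod}

Let $R=\mathbb R[x_1,\dotsc,x_n]$, with fraction field $K$. We write $MN$ for
$M\otimes_RN$. For an $R$-bimodule $M$ and $\sigma\in\sn$, put $M_K=K\otimes_RM$
and
\[
 M^\sigma=\{m\in M_K\,|\,mx_i=x_{\sigma(i)}m\text{ for all }i\}.
\]

\subsection{Type-$\A$ bimodules}
Give each $x_i$ degree $1$, and let $qM$ denote $M$ with degrees raised by $1$.
For a transposition $s$ put $B_s=R\otimes_{R^s}R$. Let $G\subseteq\sn$ be a
product of symmetric groups on disjoint subsets of $[n]$. Its simple reflections
exchange consecutive elements of these subsets, and its Kazhdan--Lusztig basis
consists of the elements $\wC_u(q)=\sum_\sigma P_{\sigma,u}(q)T_\sigma$. We
quote two theorems. For the first, see \cite{Soergel}, \cite{EW}, \cite{EMTW}.

\begin{thm}\label{t:soergel}
There are graded $R$-bimodules $\{\mathcal S_u\,|\,u\in G\}$ with the following
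properties.
\begin{enumerate}
\item If $a_1,\dotsc,a_r$ are simple reflections of $G$ and
$C_{a_1}\cdots C_{a_r}=\sum_um_u(q)\wC_u(q)$, then
$B_{a_1}\cdots B_{a_r}\cong\bigoplus_um_u(q)\mathcal S_u$.
\item The endomorphism ring of $\mathcal S_u$ is nonnegatively graded, with
degree-$0$ part $\mathbb R$.
\item $\dim_K\mathcal S_u^\sigma=P_{\sigma,u}(1)$ for $\sigma\in G$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Lem.\,1.1]{Haiman}}]\label{t:haiman}
For $\lambda\vdash m$ and $u\in\mfs m$ we have $\chi^\lambda(\wC_u(1))\ge0$.
\end{thm}

\subsection{Type-$\BC$ bimodules}
Now give each $x_i$ degree $(1,0)\in\mathbb Z^2$. By an \emph{object} we mean a
$\mathbb Z^2$-graded $R$-bimodule $M$, free of finite rank as a left module,
together with bimodule endomorphisms $\xi_0,\xi_1,\dotsc$ such that
\[
 \deg\xi_k=(k,1),\qquad \xi_j\xi_k+\xi_k\xi_j=0\quad\text{for all }j,k.
\]
Morphisms are degree-preserving bimodule maps which commute with every $\xi_k$.
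Let $q^aQ^bM$ be $M$ with degrees raised by $(a,b)$. A \emph{homogeneous map}
$M\to N$ is a morphism from a shift of $M$ to $N$, and $\Hom^\bullet(M,N)$ is the
span of these. Let $\epsilon$ act by $(-1)^b$ in degree $(a,b)$. We make $MN$ an
object by letting $\xi_k$ act as $\xi_k\otimes1+\epsilon\otimes\xi_k$. Shifts pass
through products, using the isomorphism $1\otimes\epsilon:(QM)N\to Q(MN)$.

Regard $B_{s_i}$ as an object with all $\xi_k=0$. For the remaining generator
define
\[
 B_t=R\oplus R\theta,\qquad\deg\theta=(0,1),\qquad
 \xi_k(1)=x_1^k\theta,\qquad\xi_k(\theta)=0,
\]
with equal left and right actions of $R$. For a word $\ba=a_1\cdots a_r$ put
$B_\ba=B_{a_1}\cdots B_{a_r}$. Explicitly, let $B'_\ba$ be the type-$\A$ product
obtained by omitting the letters $t$. It is a commutative ring. For each position
$p$ with $a_p=t$, let $y_p\in B'_\ba$ be the copy of $x_1$ at that position. Then
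\begin{equation}\label{eq:explicit}
 B_\ba=B'_\ba\otimes\Lambda(\theta_p\,|\,a_p=t),\qquad
 \xi_k=\text{left multiplication by }\sum_py_p^k\theta_p,
\end{equation}
where $\Lambda$ denotes an exterior algebra. Note that $B_\ba$ lives in degrees in
$\mathbb N^2$, and that its degree-$(0,0)$ part is spanned by $1$.

Let $\cB$ be the category of direct summands of finite direct sums of shifts of
the objects $B_\ba$. It is closed under products. Its morphism spaces are
finite-dimensional, so the Krull--Schmidt theorem holds in it.

\begin{lem}\label{l:maps}
Let $s\in S$.
\begin{enumerate}
\item There is a morphism $\Delta:B_s\to B_sB_s$ with $\Delta(1)=1$. There is a
morphism $\iota:q_sR\to B_s$ with $\iota(1)=\theta$ if $s=t$, and
$\iota(1)=1\otimes x_i-x_{i+1}\otimes1$ if $s=s_i$.
\item Up to a shift, $\Hom^\bullet(MB_s,N)\cong\Hom^\bullet(M,NB_s)$, naturally
in $N$.
\item If $\bw,\bw'$ are reduced words for the same element, then some morphism
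$B_\bw\to B_{\bw'}$ sends $1$ to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
All statements which do not involve $t$ are standard \cite{EMTW}. For $s=t$, take
$\Delta(\theta)=\theta_1+\theta_2$. The $R$-linear map $B_tB_t\to QR$ sending
$1,\theta_1,\theta_2,\theta_1\theta_2$ to $0,-1,1,0$ is a morphism. Both zigzag
composites of this map with $\Delta\iota$ send the generator $1$ of $B_t$ to
$\pm1$. So $B_t$ is self-dual up to a shift, which gives (2).

It suffices to prove (3) for a single braid move. For $i\ge2$ the two copies of
$x_1$ in $B_{s_i}$ agree, so $B_tB_{s_i}\cong B_{s_i}B_t$. Now put
$F=R\otimes_{R^{s_1}}R$. By \eqref{eq:explicit}, both $B_{ts_1ts_1}$ and
$B_{s_1ts_1t}$ have the form
\[
 F[y]/\big((y-x_1)(y-x_2)\big)\otimes\Lambda(\theta,\theta'),\qquad
 \xi_k=z^k\theta+y^k\theta',
\]
where $z\in F$ is the left or the right copy of $x_1$. In both we have
$\xi_{k+2}=(x_1+x_2)\xi_{k+1}-x_1x_2\xi_k$. So we need only a map of modules over
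$E=F\otimes\Lambda(\xi_0,\xi_1)$. Put $z'=x_1+x_2-z$. Each of the two objects is
free over $F\otimes\Lambda(\xi_0)$, with basis
\[
 1,\qquad(y-z)\theta',\qquad y-z',\qquad\theta'.
\]
The operator $\xi_1-z\xi_0=(y-z)\theta'$ sends the first of these to the second,
and kills the other three. Thus in both objects $1$ generates a direct summand
isomorphic to $E$. Project onto it in one object and include it in the other.
\end{proof}

\subsection{The Bruhat filtration}
The ring $K\otimes_RB'_\ba$ is a product of copies of $K$. In each copy, the right
action of $R$ is the left action twisted by a permutation, and each $y_p$ equals
one of $x_1,\dotsc,x_n$. Hence $M=B_\ba$ satisfies
\begin{equation}\label{eq:eta}
 M_K=\bigoplus_{\sigma\in\sn}M^\sigma,\qquad\xi_k=\sum_{j=1}^nx_j^k\eta_j,
\end{equation}
where on each copy $\eta_j$ is multiplication by the sum of those $\theta_p$ with
$y_p=x_j$. Inverting a Vandermonde matrix expresses each $\eta_j$ as a fixed
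$K$-linear combination of $\xi_0,\dotsc,\xi_{n-1}$. So \eqref{eq:eta} holds for all
$M\in\cB$, and the operators $\eta_j$ anticommute with one another and commute
with morphisms.

For $A\subseteq[n]$, let $\Lambda_A$ be the exterior algebra over $K$ on
$\{\eta_j\,|\,j\in A\}$, with the other $\eta_j$ acting by zero. The description
above shows that each $B_\ba^\sigma$ is a direct sum of modules $\Lambda_A$.

For $M\in\cB$, an element $w\in\bn$, and an order ideal $I$, define
\[
 M[w]=\{m\in M^{\varphi(w)}\,|\,\eta_jm=0\text{ for all }j\notin\Neg(w)\},
 \qquad M_I=M\cap\sum_{v\in I}M[v].
\]
Each $M_I$ is a graded sub-bimodule stable under all $\xi_k$. Put
$L_w(M)=M_{[e,w]}/M_{[e,w)}$. These constructions are additive functors of $M$,
and $L_e(M)=\Hom^\bullet(R,M)$.

\begin{lem}\label{l:filt}
Let $M\in\cB$, and let $I$ be an order ideal.
\begin{enumerate}
\item Let $w$ be maximal in $I$. On $M_I/M_{I\ssm\{w\}}$ we have $\xi_0=0$ and
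$mx_i=x_{\varphi(w)(i)}m$. The natural map $L_w(M)\to M_I/M_{I\ssm\{w\}}$ is
injective.
\item The rank of $L_w(B_\ba)$ is the number of summands $\Lambda_A$ of
$B_\ba^{\varphi(w)}$ with $A\supseteq\Neg(w)$.
\item If $s\in S$ and $Is=I$, then $(MB_s)_I=M_IB_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\eta_j$ maps $M[v]$ into $M[t_jv]$ if $j\in\Neg(v)$, and to zero
otherwise. With (B2), this gives the two identities in (1).

For injectivity we may take $M=B_\ba$. In a summand $\Lambda_A$ of $M^\sigma$, and
for $A'\subseteq A$, label the monomial $\prod_{j\in A\ssm A'}\eta_j$ by the
element $v$ with $\varphi(v)=\sigma$ and $\Neg(v)=A'$. Then $M[w]$ is spanned by
the monomials whose labels $v$ satisfy $\varphi(v)=\varphi(w)$ and
$\Neg(v)\subseteq\Neg(w)$. By (B2), $\sum_{v\in I}M[v]$ is spanned by the
monomials with labels in $I$. So $L_w(M)$ and $M_I/M_{I\ssm\{w\}}$ embed
compatibly, as lattices, in the span of the monomials labeled $w$. This proves (1)
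and (2).

For (3), let $w<ws$. We claim that
\[
 (MB_s)[w]+(MB_s)[ws]=(M[w]+M[ws])B_s.
\]
If $s=s_i$, this holds because $\Neg(w)=\Neg(ws)$ and every $\eta_j$ acts on the
first factor only. If $s=t$, then in each sum the term for $w$ is contained in the
term for $wt$. On $M^{\varphi(w)}B_t$, every $\eta_j$ with $j\ne\varphi(w)(1)$ acts
on the first factor only, and by (B1) these include all $\eta_j$ in the definition
of $(MB_t)[wt]$. This proves the claim. Finally, $M_I$ is the kernel of
$M\to M_K/\sum_{v\in I}M[v]$, and $-\otimes_RB_s$ is exact.
\end{proof}

By Lemma~\ref{l:filt}(3), (B3), and induction, we have $B_\bw=(B_\bw)_{[e,w]}$ for
every reduced word $\bw$ for $w$. Hence a homogeneous map $f:B_\bw\to M$ gives an
element $f(1)$ of $M_{[e,w]}$. Write $\grk$ for the graded rank of a free left
$R$-module.

\begin{prop}\label{p:leaves}
Let $M=B_\ba$ and $w\in\bn$.
\begin{enumerate}
\item The injections in Lemma~\ref{l:filt}(1) are isomorphisms.
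\item $L_w(M)$ is a free left $R$-module, and
$\sum_v\grk L_v(M)\,\wT_v=C_\ba$.
\item For each reduced word $\bw$ for $w$, every homogeneous element of $L_w(M)$
is the class of $f(1)$ for some homogeneous map $f:B_\bw\to M$.
\end{enumerate}
\end{prop}

\begin{proof}
The statements are clear for $M=R$. Assume them for $M$, and put $M'=MB_s$. Fix
$w<ws$ and a reduced word $\bw$ for $w$. The sets $I=[e,ws]$ and
$I'=I\ssm\{w,ws\}$ are order ideals stable under $s$. By induction,
$N=M_I/M_{I'}$ is an extension of $L_{ws}(M)$ by $L_w(M)$. By
Lemma~\ref{l:filt}(3) we have $M'_I/M'_{I'}=NB_s$. Let
$N'=M'_{I\ssm\{ws\}}/M'_{I'}\subseteq NB_s$.

We first determine $N'$. Put $\sigma=\varphi(w)$, and define operators
$\alpha,\beta$ on all objects by $\alpha=\beta=\xi_0$ if $s=t$, and by
\[
 \alpha(m)=mx_i-x_{\sigma(i+1)}m,\qquad\beta(m)=mx_i-x_{\sigma(i)}m
\]
if $s=s_i$. By Lemma~\ref{l:filt}(1) we have $\alpha(NB_s)\subseteq N'$ and
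$\beta(N')=0$. As a left module, $NB_s=(N\otimes1)\oplus(N\otimes b)$, where
$b=\theta$ or $b=1\otimes x_i$. For homogeneous $m\in N$, both $\alpha(m\otimes1)$
and $\beta(m\otimes1)$ are congruent to $\pm m\otimes b$ modulo $N\otimes1$. So
$NB_s=(N\otimes1)\oplus\alpha(N\otimes1)$, and $N'$ meets $N\otimes1$ trivially.
Therefore, as left modules,
\begin{equation}\label{eq:split}
 N'=\alpha(N\otimes1)\cong q_sN,\qquad L_{ws}(M')=NB_s/N'\cong N\otimes1.
\end{equation}

Next we construct maps. By induction $N$ is spanned by the classes of the elements
$f(1)$ and $g(1)$, for homogeneous maps $f:B_\bw\to M$ and $g:B_\bw B_s\to M$. The
maps $f\otimes1$ and $(g\otimes1)(1\otimes\Delta)$ from $B_\bw B_s$ to $M'$ send $1$
to $f(1)\otimes1$ and $g(1)\otimes1$. So for each homogeneous $m\in N$ there is a
homogeneous map $h:B_\bw B_s\to M'$ such that $h(1)$ has class $m\otimes1$ in
$NB_s$. With Lemma~\ref{l:maps}(3), this proves (3) for $M'$ and $ws$.

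Applying Lemma~\ref{l:filt}(1) to $B_\bw$, we find that
\[
 (1\otimes\iota)(1)-\alpha(1)\in(B_\bw)_{[e,w)}B_s\subseteq(B_\bw B_s)_{I'}.
\]
Hence the map $h(1\otimes\iota):B_\bw\to M'$ sends $1$ to an element of
$M'_{[e,w]}$ whose class in $N'$ is $\alpha(m\otimes1)$. By \eqref{eq:split}, the
injection $L_w(M')\to N'$ is therefore onto, and (3) holds for $M'$ and $w$.
Comparing \eqref{eq:split} with \eqref{eq:rec} gives (2).

For (1), note that any pair of order ideals $I\ssm\{w\}\subset I$ belongs to a
maximal chain of order ideals. The successive quotients of the resulting
filtration of $M'$ contain the modules $L_v(M')$. By \eqref{eq:split}, the graded
ranks of these modules sum to $(1+q_s)\grk M=\grk M'$. Comparing Hilbert series, we
see that every containment is an equality.
\end{proof}

By additivity, statements (1) and (3), the freeness in (2), and the formulas
\eqref{eq:split} hold for all $M\in\cB$. Define
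\[
 \ch(M)=\sum_{v\in\bn}\grk L_v(M)\,\wT_v.
\]

\subsection{The basis $\{D_w\}$}
Choose a reduced word $\bw$ for each $w\in\bn$. By Proposition~\ref{p:leaves}(2),
$\grk L_w(B_\bw)=1$, and $L_v(B_\bw)=0$ unless $v\le w$. So in a decomposition of
$B_\bw$ into indecomposable objects, exactly one summand $\cD_w$ has
$L_w(\cD_w)\ne0$. It is nonzero in degree $(0,0)$, and hence contains $1$. Put
$D_w=\ch(\cD_w)$. By triangularity these elements form a basis of $\hb$.

\begin{prop}\label{p:classify}
Every object of $\cB$ is a direct sum of shifts of the objects $\cD_w$. The element
$D_w$ does not depend on the choices made, and $\ch(MN)=\ch(M)\ch(N)$ for all
$M,N\in\cB$.
\end{prop}

\begin{proof}
Call a morphism $\pi:P\to M$ in $\cB$ a \emph{cover} if every $L_w(\pi)$ is
surjective. By \eqref{eq:split}, if $\pi$ is a cover then so is
$\pi\otimes1:PB_s\to MB_s$. By Lemma~\ref{l:maps}(2), we have
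$\Hom^\bullet(B_\ba,M)\cong L_e(MB_{\ba'})$ naturally in $M$, where $\ba'$ is the
reverse of $\ba$. Hence every homogeneous map $B_\ba\to M$ lifts through $\pi$.
Since $M$ is a summand of a sum of shifts of objects $B_\ba$, every cover splits.

By Proposition~\ref{p:leaves}(3), every $M\in\cB$ has a cover by a finite sum of
shifts of the objects $\cD_w$. The first statement now follows from the
Krull--Schmidt theorem. It shows that $\cD_w$ is, up to isomorphism, the only
indecomposable object whose character has leading term $\wT_w$. It also shows that
$B_\bw$ is the sum of $\cD_w$ and shifts of objects $\cD_v$ with $v<w$. So the
objects $B_\ba$ and their shifts span the split Grothendieck group of $\cB$, and
$\ch$ is multiplicative on them by Proposition~\ref{p:leaves}(2).
\end{proof}

\begin{thm}\label{t:basis}
The basis $\{D_w\,|\,w\in\bn\}$ has the following properties.
\begin{enumerate}
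\item $D_wD_u=\sum_vh_{w,u}^vD_v$, with $h_{w,u}^v\in\nqq$.
\item $\overline{D_w}=q_w^{-1}D_w$, and $D_w=\sum_{v\le w}p_{v,w}T_v$, where
$p_{w,w}=1$ and each $p_{v,w}\in\nqq$ has constant term $1$.
\item If $ws<w$, then $D_wC_s=(1+q_s)D_w$.
\item If $w_J$ is the longest element of $W_J$, then $D_{w_J}=C_J$. If $w\in\sn$,
then $D_w=\wC_w(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Decompose $\cD_w\cD_u$ by Proposition~\ref{p:classify}. No negative shifts
occur, because this object lives in degrees in $\mathbb N^2$ and each $\cD_v$ is
nonzero in degree $(0,0)$.

(2) Let $M^*$ be the dual of $M$ as a left $R$-module, with the transposed right
action and transposed operators $\xi_k$. The algebra \eqref{eq:explicit} is
supercommutative. It is also Frobenius over $R$, being an exterior algebra over a
tower of monic quadratic extensions of $R$. Hence $B_\ba^*\cong q_\ba^{-1}B_\ba$.
So duality preserves $\cB$, and $\ch(M^*)=\overline{\ch(M)}$ by linearity. The
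object $\cD_w^*$ is indecomposable, and comparing leading terms gives
$\overline{D_w}=q_w^{-1}D_w$. Since $\overline{\wT_v}=q_v^{-1}T_v$, all $p_{v,w}$
have nonnegative coefficients.

Now write $C_\bw=D_w+\sum_{v<w}m_vD_v$. The polynomials $m_v\in\nqq$ have no
constant term, because the degree-$(0,0)$ part of $B_\bw$ lies in $\cD_w$. By
induction on $w$, the $p_{v,w}$ are polynomials, and $D_w$ agrees with $C_\bw$ at
$q=Q=0$. At that point $T_vC_s$ equals $T_v+T_{vs}$ if $v<vs$, and $0$ otherwise.
Induction on the length of $\bw$ then gives $C_\bw=\sum_{v\le w}T_v$ at $q=Q=0$.

(3) Put $v=ws$ and take $\bw=\mathbf vs$. Apply \eqref{eq:split} to
$M=B_{\mathbf v}$ and the pair $v<w$. Here $N$ is free on the class of $1$, so
$NB_s$ is spanned by the classes of $1$ and $\alpha(1)$. Both elements lie in
$\cD_w$. So the coefficients of $\wT_w$ and $\wT_v$ in $D_w$ are $1$ and $q_s$. By
\eqref{eq:rec} and (B3), the leading term of $D_wC_s$ is $(1+q_s)\wT_w$. Thus
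$\cD_w\oplus q_s\cD_w$ is a summand of $\cD_wB_s$. The two objects have the same
rank, so they are isomorphic.

(4) The element $D_{w_J}$ is supported on $W_J$, and by (3) it satisfies
$D_{w_J}T_s=q_sD_{w_J}$ for all $s\in J$. So all of its coefficients equal
$p_{w_J,w_J}=1$. For words without the letter $t$, all $\xi_k$ vanish, and the last
statement follows from Theorem~\ref{t:soergel}.
\end{proof}

\section{Group character evaluations}\label{s:group}

Let $d_w\in\mathbb Z[\bn]$ be the specialization of $D_w$ at $q=Q=1$. Fix
$U\subseteq[n]$, and let $G=\mfs{[n]\ssm U}\times\mfs U$. For
$h=\sum_wc_ww\in\mathbb Z[\bn]$, define
\begin{equation}\label{eq:hU}
 \rho_U(h)=\sum_{\varphi(w)\in G}(-1)^{|\Neg(w)\cap U|}\,c_w\,\varphi(w)
 \in\mathbb Z[G].
\end{equation}
Then \eqref{eq:induced} becomes
\begin{equation}\label{eq:sumU}
 \chi^{\lambda,\mu}(h)=\sum_{|U|=|\mu|}(\chi^\lambda\otimes\chi^\mu)(\rho_U(h)).
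\end{equation}
We will show that, in spite of the signs in \eqref{eq:hU}, the element
$\rho_U(d_w)$ is nonnegative in the Kazhdan--Lusztig basis of $\mathbb Z[G]$.

\subsection{Type-$\A$ localization}
Let $z\in\{0,1\}^n$ be the indicator vector of $U$. Its stabilizer in $\sn$ is $G$.
Let $\widehat R$ be the completion of $R$ at $z$, with fraction field
$\widehat K$. Symmetric polynomials act in the same way on the two sides of any
$M\in\cB$. So $\widehat R\otimes_RM$ is a module over the finite
$\widehat R$-algebra $\widehat R\otimes_{R^{\sn}}R$. This algebra is a product of
local rings indexed by the orbit of $z$. Let $\widehat M$ be the component of
$\widehat R\otimes_RM$ indexed by $z$ itself. It is an $\widehat R$-bimodule, and
\begin{equation}\label{eq:generic}
 \widehat K\otimes_{\widehat R}\widehat M
 =\bigoplus_{\sigma\in G}\widehat K\otimes_KM^\sigma.
\end{equation}
Apply Theorem~\ref{t:soergel} to $G$ using the variables $x_i-z_i$, and let
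$\widehat{\mathcal S}_u$ be the completion of $\mathcal S_u$. The next lemma is a
standard bimodule form of the pattern map of Billey and Braden \cite{BiBr}.

\begin{lem}\label{l:complete}
Every direct summand of a finite direct sum of bimodules $\widehat{B'_\ba}$ is a
direct sum of bimodules $\widehat{\mathcal S}_u$ with $u\in G$.
\end{lem}

\begin{proof}
Let $B'_\ba=B_{b_1}\cdots B_{b_r}$. The ring $\widehat{B'_\ba}$ is a product of
local rings, indexed by the sequences $z=z^0,z^1,\dotsc,z^r=z$ with
$z^j\in\{z^{j-1},b_jz^{j-1}\}$. Each is the tensor product over $j$ of the
completions of $B_{b_j}$ at $(z^{j-1},z^j)$. Identify the completion of $R$ at
$z^j$ with $\widehat R$, by the permutation which takes $z^j$ to $z$ and preserves
the order of the zeros and the order of the ones. If $b_j$ moves $z^{j-1}$, then
the $j$th factor is the completed graph of $e$ or of $b_j$, and it becomes the
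identity bimodule $\widehat R$. Otherwise it becomes the completion of $B_s$ for a
simple reflection $s$ of $G$.

By Theorem~\ref{t:soergel}(1), $\widehat{B'_\ba}$ is therefore a direct sum of
bimodules $\widehat{\mathcal S}_u$. The endomorphism ring of
$\widehat{\mathcal S}_u$ is the completion of that of $\mathcal S_u$, so it is
local by Theorem~\ref{t:soergel}(2). Now apply the Krull--Schmidt theorem.
\end{proof}

\subsection{Type-$\BC$ localization}
We account for the signs in \eqref{eq:hU} by taking the homology of an odd
operator, in the manner of Duflo and Serganova \cite{DS}.

\begin{thm}\label{t:restrict}
For all $w\in\bn$ and $U\subseteq[n]$ we have
$\rho_U(d_w)\in\sum_{u\in G}\mathbb N\,\wC_u(1)$.
\end{thm}

\begin{proof}
If $j\in U$ and $j'\notin U$, then $x_j-x_{j'}$ is a unit of $\widehat R$. So the
polynomials $\prod_{j\in U}(X-x_j)$ and $\prod_{j\notin U}(X-x_j)$ are comaximal in
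$\widehat R[X]$. Choose $c(X)=\sum_kc_kX^k$ congruent to $1$ modulo the first and
to $0$ modulo the second. For $M\in\cB$, the operator $\partial=\sum_kc_k\xi_k$ is
a bimodule endomorphism of $\widehat M$ with $\partial^2=0$, and it commutes with
morphisms. Thus
\[
 \Phi(M)=\ker\partial/\operatorname{im}\partial
\]
defines an additive functor from $\cB$ to $\widehat R$-bimodules.

Let $M=B_\ba$. By \eqref{eq:explicit}, $\partial$ is multiplication by
$\sum_pc(y_p)\theta_p$. Each $y_p$ is a root of $\prod_{j=1}^n(X-x_j)$, which
divides $c^2-c$. So the elements $c(y_p)$ are commuting idempotents, and they split
$\widehat M$ into direct summands. On the summand where they all vanish,
$\partial=0$. On every other summand, $\partial$ is multiplication by a nonempty
sum of generators $\theta_p$, and has no homology. Hence $\Phi(B_\ba)$ is a direct
summand of a sum of copies of $\widehat{B'_\ba}$. By additivity and
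Lemma~\ref{l:complete}, there are $m_u\in\mathbb N$ with
\begin{equation}\label{eq:Phi}
 \Phi(\cD_w)\cong\bigoplus_{u\in G}\widehat{\mathcal S}_u^{\,\oplus m_u}.
\end{equation}

Over $\widehat K$, equation \eqref{eq:eta} gives $\partial=\eta_U$, where
$\eta_U=\sum_{j\in U}\eta_j$. We claim that for $M\in\cB$ and $\sigma\in G$,
\begin{equation}\label{eq:homology}
 \dim_K\mathrm H(M^\sigma,\eta_U)
 =\sum_{\varphi(v)=\sigma}(-1)^{|\Neg(v)\cap U|}\operatorname{rank}L_v(M).
\end{equation}
Both sides are additive in $M$ and unchanged by shifts, so we may take $M=B_\ba$.
A summand $\Lambda_A$ of $M^\sigma$ contributes $2^{|A|}$ to the left side if
$A\cap U=\emptyset$, and $0$ otherwise. By Lemma~\ref{l:filt}(2), it contributes
$\sum_{A'\subseteq A}(-1)^{|A'\cap U|}$ to the right side, and this is the same
number.

Take $M=\cD_w$ in \eqref{eq:homology}. The right side is the coefficient of
$\sigma$ in $\rho_U(d_w)$. Homology commutes with extension of scalars to
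$\widehat K$. So by \eqref{eq:generic}, \eqref{eq:Phi}, and
Theorem~\ref{t:soergel}(3), the left side is $\sum_um_uP_{\sigma,u}(1)$. Therefore
$\rho_U(d_w)=\sum_um_u\wC_u(1)$.
\end{proof}

\begin{cor}\label{c:group}
For all $w\in\bn$ and $(\lambda,\mu)\vdash n$ we have
$\chi^{\lambda,\mu}(d_w)\ge0$.
\end{cor}

\begin{proof}
The Kazhdan--Lusztig basis of $\mathbb Z[G]$ is the tensor product of those of the
two factors of $G$. Combine \eqref{eq:sumU} with Theorems~\ref{t:restrict} and
\ref{t:haiman}.
\end{proof}

\section{Cells and Hecke algebra character evaluations}\label{s:cells}

Write $u\preceq_Lv$ if $D_v$ appears in $D_wD_u$ for some $w$. Write $u\preceq v$
if $D_v$ appears in $D_wD_uD_{w'}$ for some $w,w'$. By Theorem~\ref{t:basis}(1),
these relations are preorders, and they do not change if we use the basis
$\{d_w\}$ instead. Their equivalence classes are the \emph{left cells} and the
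\emph{two-sided cells}. Each left cell $\Gamma$ gives a subquotient of the regular
module, the \emph{left cell module}, on which $D_w$ acts by the matrix
\begin{equation}\label{eq:matrix}
 \big(h_{w,u}^v\big)_{v,u\in\Gamma}.
\end{equation}

Corollary~\ref{c:group} enters through the following lemma.

\begin{lem}\label{l:thick}
If $d_u$ annihilates $V^{\lambda,\mu}$ and $u\preceq v$, then $d_v$ annihilates
$V^{\lambda,\mu}$.
\end{lem}

\begin{proof}
Choose $w,w'$ such that $d_v$ appears in $d_wd_ud_{w'}=\sum_yc_yd_y$. For every
$g\in\bn$ we have
\[
 0=\chi^{\lambda,\mu}(d_wd_ud_{w'}d_g)=\sum_yc_y\,\chi^{\lambda,\mu}(d_yd_g).
\]
All terms are nonnegative, by Theorem~\ref{t:basis}(1) and
Corollary~\ref{c:group}. So $\chi^{\lambda,\mu}(d_vd_g)=0$ for all $g$. The images
of the $d_g$ span $\mathrm{End}(V^{\lambda,\mu})$, on which the trace form is
nondegenerate. Hence $d_v$ acts as zero.
\end{proof}

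\begin{thm}\label{t:cells}
There is a bijection $\cJ\mapsto\sh(\cJ)$ from two-sided cells to bipartitions of
$n$ with the following properties.
\begin{enumerate}
\item If $\sh(\cJ)=(\lambda,\mu)$, then the module of every left cell contained in
$\cJ$ has character $\chi^{\lambda,\mu}_{q,Q}$. In particular it is irreducible
over $\mathbb Q(q,Q)$.
\item If $\cJ\preceq\cJ'$, then $\sh(\cJ)\trianglelefteq\sh(\cJ')$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a two-sided cell $\cJ$. Let $\mathfrak a\subseteq\mathbb Q[\bn]$ be the span of
all $d_v$ with $\cJ\preceq v$, and let $\mathfrak a'$ be the span of those for which
also $v\notin\cJ$. Both are two-sided ideals, and hence are sums of matrix blocks.
Say that $(\lambda,\mu)$ \emph{belongs to} $\cJ$ if its block lies in $\mathfrak a$
but not in $\mathfrak a'$. As $\cJ$ varies, the nonzero bimodules
$\mathfrak a/\mathfrak a'$ are the successive quotients of a filtration of
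$\mathbb Q[\bn]$. So every bipartition belongs to exactly one cell, and at least one
bipartition belongs to each cell.

Let $(\lambda,\mu)$ belong to $\cJ$, and put $V=V^{\lambda,\mu}$. Then
$\mathfrak aV=V$ and $\mathfrak a'V=0$. We claim that
\begin{equation}\label{eq:apex}
 d_uV\ne0\quad\Longleftrightarrow\quad u\preceq\cJ.
\end{equation}
If $u\preceq\cJ$ and $d_uV=0$, then Lemma~\ref{l:thick} gives $\mathfrak aV=0$, a
contradiction. If $u\not\preceq\cJ$, then $d_u\mathfrak a\subseteq\mathfrak a'$, and
so $d_uV=d_u\mathfrak aV=0$. This proves \eqref{eq:apex}.

By Theorem~\ref{t:basis}(4), $d_{w_J}$ is a positive multiple of the projection onto
$W_J$-invariants. So \eqref{eq:apex} gives
\[
 \mathcal F(\lambda,\mu)=\{J\subseteq S\,|\,w_J\preceq\cJ\}.
\]
The right side depends only on $\cJ$, and grows with $\cJ$. By
Lemma~\ref{l:separate}, only one bipartition $\sh(\cJ)$ belongs to $\cJ$, and (2)
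holds.

Now let $\Gamma\subseteq\cJ$ be a left cell. At $q=Q=1$ its module is a subquotient
of $\mathfrak a/\mathfrak a'$, so it is isomorphic to $V^{\oplus m}$ for some
$m\ge1$. We find $m$ by the Perron--Frobenius theorem, as in \cite{KM}. By the
definition of a left cell, $\sum_wd_w$ acts on this module by a matrix whose entries
are all positive. Such a matrix has an algebraically simple eigenvalue, so $m=1$.
Finally, the character of the cell module over $\mathbb Q(q,Q)$ is a sum of
irreducible characters, and it specializes to $\chi^{\lambda,\mu}$. Hence it equals
$\chi^{\lambda,\mu}_{q,Q}$.
\end{proof}

Write $\sh(w)=\sh(\cJ)$ for $w\in\cJ$. The next result completes the proof of
Theorem~\ref{t:intro}.

\begin{thm}\label{t:main}
Fix $(\lambda,\mu)\vdash n$ and a left cell $\Gamma$ of shape $(\lambda,\mu)$. For
all $w\in\bn$ we have
\[
 \chi^{\lambda,\mu}_{q,Q}(D_w)=\sum_{v\in\Gamma}h_{w,v}^v\in\nqq,
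\]
and this polynomial is zero unless $\sh(w)\trianglelefteq(\lambda,\mu)$. For all
$J_1,\dotsc,J_r\subseteq S$ we have
\begin{equation}\label{eq:walks}
 \chi^{\lambda,\mu}_{q,Q}(C_{J_1}\cdots C_{J_r})
 =\sum_{\substack{v_0,\dotsc,v_r\in\Gamma\\ v_0=v_r}}\ \prod_{i=1}^r
 h_{w_{J_i},v_i}^{v_{i-1}}\in\nqq.
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{t:cells}(1), the matrices \eqref{eq:matrix} afford
$\chi^{\lambda,\mu}_{q,Q}$. Both formulas follow by taking traces and applying
Theorem~\ref{t:basis}(1) and (4). If $h_{w,v}^v\ne0$ then $w\preceq v$, so the
vanishing statement follows from Theorem~\ref{t:cells}(2).
\end{proof}

The same argument applies when any of the factors in \eqref{eq:walks} are replaced
by Kazhdan--Lusztig elements $\wC_u(q)$ with $u\in\sn$. Nonnegativity also survives
every specialization $Q=q^k$.

For example, let $n=2$ and $s=s_1$. Then $D_{st}=C_sC_t$ and $D_{tst}=C_tC_sC_t$, in
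contrast with \eqref{eq:bad}. Since $(C_sC_t)^2=C_{\{s,t\}}+(q+Q)C_sC_t$, the set
$\{st,tst\}$ is a left cell. It gives the two-dimensional representation
\[
 C_s\mapsto\begin{bmatrix}1+q&q+Q\\0&0\end{bmatrix},\qquad
 C_t\mapsto\begin{bmatrix}0&0\\1&1+Q\end{bmatrix}.
\]

\section{Symmetric functions}\label{s:symm}

For $h\in\hb$, define the generating function
\[
 Y^{\BC}_{q,Q}(h)=\sum_{(\lambda,\mu)\vdash n}
 \chi^{\lambda^\top,\mu^\top}_{q,Q}(h)\,s_\lambda(x)s_\mu(y),
\]
where $\top$ denotes the transpose of a partition. At $Q=q$ this is the function
$Y^{\BC}_q(h)$ of \cite[Prop.\,11.2]{Sk}. Theorem~\ref{t:main} gives the following.

\begin{cor}\label{c:schur}
If $h$ is any product of basis elements $D_w$, in particular any product
\eqref{eq:product}, then $Y^{\BC}_{q,Q}(h)$ is an $\nqq$-linear combination of the
functions $s_\lambda(x)s_\mu(y)$, and hence of the functions $m_\lambda(x)m_\mu(y)$.
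\end{cor}

The Kazhdan--Lusztig elements studied in \cite{Sk} belong to the new basis, although
the elements \eqref{eq:bad} do not.

\begin{prop}\label{p:smooth}
If the long one-line notation of $w\in\bn$ avoids the patterns $3412$ and $4231$,
then $D_w=\sum_{v\le w}T_v$.
\end{prop}

\begin{proof}
By \cite[Cor.\,5.22]{Sk}, a type-$\BC$ zig-zag network represents $\sum_{v\le w}v$ in
$\mathbb Z[\bn]$. This network is obtained from a concatenation of simple star
networks by merging parallel edges, which divides the represented element by a
product of factorials. So $\sum_{v\le w}v$ is a positive multiple of a product
\eqref{eq:product} at $q=Q=1$. It is therefore a nonnegative combination of the
elements $d_v$, in which $d_w$ has coefficient $1$. Hence $p_{v,w}(1,1)\le1$ for all
$v\le w$, and Theorem~\ref{t:basis}(2) gives $p_{v,w}=1$.
\end{proof}

For such $w$, the coefficient of $m_\lambda(x)m_\mu(y)$ in $Y^{\BC}_{1,1}(D_w)$
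counts proper type-$\BC$ colorings \cite[Thm.\,11.4]{Sk}. So Corollary~\ref{c:schur}
shows that the statistic sought in \cite[Problem\,11.5]{Sk} exists, and has a
two-parameter refinement.

Theorem~\ref{t:restrict} also applies to traces which are not characters. For class
functions $\zeta$ on $\mfs k$ and $\zeta'$ on $\mfs{n-k}$, let $(\zeta\zeta')$ be
the class function on $\bn$ obtained by putting $\zeta,\zeta'$ in place of
$\chi^\lambda,\chi^\mu$ in \eqref{eq:induced}.

\begin{cor}\label{c:transfer}
If $\zeta$ and $\zeta'$ are nonnegative at all elements $\wC_u(1)$ of their
respective group algebras, then $(\zeta\zeta')(d_w)\ge0$ for all $w\in\bn$.
\end{cor}

\begin{proof}
Equation \eqref{eq:sumU} holds with $\zeta,\zeta'$ in place of
$\chi^\lambda,\chi^\mu$. Apply Theorem~\ref{t:restrict}.
\end{proof}

Thus the $q=1$ case of Haiman's conjecture implies that the monomial traces
$(\phi\phi)^{\lambda,\mu}$ of \cite[\S4]{Sk} are nonnegative at every $d_w$. When
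$\lambda$ and $\mu$ are hooks this holds unconditionally, since McNulty
\cite[Thm.\,1.2]{McN} has proved the conjecture for hook shapes.

\section{Other types and open problems}\label{s:open}

The answer to Problem~\ref{p:main} is negative for the remaining classical family.

\begin{prop}
If $W$ has a parabolic subgroup of type $\mathsf D_4$, then some irreducible
character of $W$ is negative at some product \eqref{eq:product} with $q=1$.
\end{prop}

\begin{proof}
Let $\alpha_1,\dotsc,\alpha_4$ be the simple roots of the subgroup, with $\alpha_2$
at the branch node and $(\alpha_i,\alpha_i)=2$. Consider the exterior square of the
reflection representation of $W$, tensored with the sign character. On it,
$C_{\{s_i,s_j\}}$ acts as a positive multiple of the orthogonal projection onto
$\alpha_i\wedge\alpha_j$. The cyclically consecutive inner products of
\[
 \alpha_1\wedge\alpha_3,\quad\alpha_2\wedge\alpha_3,\quad\alpha_4\wedge\alpha_3,\quad
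 \alpha_4\wedge\alpha_2,\quad\alpha_4\wedge\alpha_1,\quad\alpha_2\wedge\alpha_1
\]
are $-2,-2,-2,-2,-2,2$. So the product of the six corresponding symmetrizers has
negative trace on this representation, and hence on one of its irreducible
constituents.
\end{proof}

As in type $\A$, the weights in \eqref{eq:walks} are structure constants, for which
we have no counting rule.

\begin{prob}
Express \eqref{eq:walks} as a generating function for two statistics on bitableaux
filled with the paths of a type-$\BC$ star network.
\end{prob}

Theorem~\ref{t:cells} suggests a connection with the exotic nilpotent cone.

\begin{prob}
Decide whether the converse of Theorem~\ref{t:cells}(2) holds, and whether the cells
are given by the exotic Robinson--Schensted correspondence of \cite{NRS}.
\end{prob}

Our passage from $q=Q=1$ to generic parameters uses cell modules, and so applies only
to characters.

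\begin{prob}
Decide whether the two-parameter monomial traces $(\phi\phi)^{\lambda,\mu}_{q,Q}$ take
values in $\nqq$ at the products \eqref{eq:product}.
\end{prob}

\end{document}
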